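\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{notat}[thm]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Hom}{Hom}

\title{Relatively Very Free Curves without Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f: W \to X$ be a morphism of smooth projective varieties whose general
fiber has Picard number $1$. A theorem of DeLand says that, under an
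unobstructedness hypothesis, deformations of a relatively free rational curve
can be glued into a relatively very free one. We give a short proof in which
the foliation of the original argument is replaced by a divisor. At most
$\dim W - \dim X$ curves are needed, and the hypothesis can be dropped if one
may also attach curves lying in fibers. By smoothing a single comb, we also
obtain a $2$-twisting surface on every smooth complete intersection in $\PP^n$
of type $(d_1, \ldots, d_c)$ with $\sum d_i^2 \leq n$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\CC$. Until Section~\ref{sec_ci} we work in the
following situation, which is Setup 1.1 of \cite{DeL}.

\begin{setup}\label{setup}
The varieties $W$ and $X$ are irreducible, smooth and projective, and
$f: W \to X$ is a surjective morphism whose general fiber is connected of
Picard number $1$. Put $m = \dim W$, $r = \dim W - \dim X$ and
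$T_f = \ker(df)$. We are given a map $\phi: \PP^1 \to W$, with image in the
smooth locus of $f$, which satisfies two conditions.
\begin{itemize}
\item (Hypothesis A) $\phi^*f^*T_X$ is globally generated.
\item (Hypothesis B) $\phi^*T_f$ is globally generated of positive degree.
\end{itemize}
We write $\beta = \phi_*[\PP^1]$ and $\alpha = f_*\beta$.
\end{setup}

A map $\psi$ from $\PP^1$ to the smooth locus of $f$ is \textit{relatively very
free} if $\psi^*T_f$ is ample. Such curves matter because of the case where $W$
is the space of pointed lines on $X$. There they lead to the very twisting
surfaces of Harris and Starr \cite{HS}, whose existence is a hypothesis in the
theorem of de Jong, He and Starr on rational sections of fibrations over
surfaces \cite{dJHS}.

DeLand produces a relatively very free curve from $\phi$ under one further
hypothesis. As $\phi$ is free, $(\phi, 0, \infty)$ lies on a unique irreducible
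component $N$ of the coarse space of stable maps $\Mbar_{0,2}(W, \beta)$. The
projective variety $N$ carries the morphisms
\begin{align*}
e&: N \to W, & e(u,p,q) &= u(q),\\
\tau&: N \to \Mbar_{0,2}(X,\alpha) \times W, &
\tau(u,p,q) &= \big((f \circ u, p, q)^{\mathrm{stab}},\, u(p)\big).
\end{align*}
(If $\alpha = 0$, omit the first factor.) A general point $\xi \in N$ lies on
just one irreducible component of its $\tau$-fiber. Call this component
$N_\xi$.
\begin{itemize}
\item (Hypothesis C) For general $\xi \in N$, every point of $N_\xi$ is
unobstructed for the evaluation map $e$.
\end{itemize}

\begin{rmk}
In Section 4 of \cite{DeL}, $N$, $e$ and $N_\xi$ are called $M_{1,2}$, $ev_2$
and $M_{\phi,p,q}$. The version of the hypothesis in the introduction of that
paper concerns a larger set of stable maps, so it implies the one above. At an
unobstructed point the evaluation map on the stack of stable maps is smooth.
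We use only the resulting equality
\begin{equation}\label{eq_C}
\dim_\eta e^{-1}(e(\eta)) = \dim N - m \qquad \text{for all } \eta \in N_\xi .
\end{equation}
\end{rmk}

Our purpose is to give a short proof of the following statement.

\begin{thm}\label{thm_main}
In Setup~\ref{setup}, assume Hypothesis C. Then there is a relatively very free
map $\psi: \PP^1 \to W$ satisfying Hypothesis A. It is obtained from $j \leq r$
deformations of $\phi$ by successively gluing and deforming, and so has class
$j\beta$.
\end{thm}

The first assertion is Theorem 4.6 of \cite{DeL}. The second, without the bound
on $j$, comes out of the proof given there and is what the applications use.
The bound is sharp whenever $\deg \phi^*T_f = 1$, since an ample bundle of rank
$r$ on $\PP^1$ has degree at least $r$.

DeLand assembles the positive directions of the glued curves into a subsheaf of
$T_f$ and shows that it is a foliation. He then appeals to \cite{KST} for the
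algebraicity of the leaves, forms the quotient in a Chow variety, and finds a
contracted complete curve avoiding the indeterminacy locus. We need none of
these steps. If a family of glued curves is not yet relatively very free, a
subfamily sweeps out a divisor $H$ tangent to its positive directions
(Section~\ref{sec_divisor}). As $H$ is ample on the general fiber of $f$, it
meets $e(N_\xi)$ for general $\xi$. Generic smoothness then yields a
deformation of $\phi$ with a positive direction transverse to $H$
(Section~\ref{sec_geometry}). Attaching this curve raises the rank of the
positive part, and we repeat.

The proof of Theorem~\ref{thm_main} ends with Section~\ref{sec_geometry}. The
last two sections contain complements. In Section~\ref{sec_C} we show that
Hypothesis C serves only to control the class of $\psi$, and that for this
purpose it cannot be omitted.

\begin{thm}\label{thm_noC}
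In Setup~\ref{setup}, with no further hypothesis, there is a relatively very
free map $\psi$ satisfying Hypothesis A with $f_*\psi_*[\PP^1] = \alpha$.
\end{thm}

In Section~\ref{sec_ci} we turn to the main application of \cite{DeL}. Here the
curves to be glued can be written down by hand. This recovers Theorem 1.5 of
\cite{DeL} without its assumption that the Fano scheme of lines is smooth, and
without using the $1$-twisting surfaces of \cite{dJS}.

\begin{thm}\label{thm_ci}
Every smooth complete intersection $X \subsetneq \PP^n$ of type
$(d_1, \ldots, d_c)$ with all $d_i \geq 2$ and $\sum d_i^2 \leq n$ admits a
$2$-twisting surface ruled by lines, whose square zero sections have degree
$n - 1 - \sum d_i$.
\end{thm}

Several ideas below are borrowed. The gluing statement, Lemma~\ref{lem_glue},
is due to Shen (\cite{Shen}, proof of Proposition 2.2) and in relative form to
DeLand (\cite{DeL}, Proposition 3.8). The use of the complete varieties $N_\xi$
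and the description of their tangent spaces are DeLand's. Playing curves
against a divisor, which must be ample when the Picard number is $1$, is
familiar from the work of Nadel \cite{Nad}, Campana \cite{Cam} and Koll\'ar,
Miyaoka and Mori \cite{KMM} on Fano varieties. We prove what we need, and no
result of these papers is assumed.

\begin{notat}
A prime divisor $H \subset W$ is \textit{horizontal} if $f(H) = X$. We write
$T_zH$ for its Zariski tangent space at $z$. Apart from semicontinuity, generic
smoothness and the basic properties of spaces of stable maps \cite{FP}, we use
two facts from \cite{Kol}. First, at a map $u$ from a projective curve to a
smooth quasi-projective variety $Z$, the scheme of morphisms has tangent space
$H^0(u^*T_Z)$, and it is smooth if $H^1(u^*T_Z) = 0$; if the curve varies in a
flat family, the relative scheme of morphisms is then smooth over the base
(II.1.7). Second, every rational curve through a very general point of a smooth
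projective variety is free (II.3.11).
\end{notat}

\section{Preliminaries}\label{sec_prelims}

\begin{defn}
A map $u$ from $\PP^1$ to the smooth locus of $f$ is \textit{admissible} if
$u^*T_f$ and $u^*f^*T_X$ are globally generated. The summands of positive
degree of $u^*T_f$ span a canonical subbundle. We write
$\Pos(u) \subset T_{u(\infty)}W$ for its fiber at $\infty$, and put
$\rho(u) = \dim \Pos(u)$. A \textit{family} is a connected component $P$ of the
open subscheme of admissible maps in $\Hom(\PP^1, W)$. The family containing
$\phi$ is denoted $P_\phi$.
\end{defn}

Two descriptions of $\Pos(u)$ can be read off from the splitting of $u^*T_f$.
It is the set of values at $\infty$ of the sections of $u^*T_f$ vanishing at
$0$. Dually, evaluation at $\infty$ identifies $H^0(u^*T_f^\vee)$ with the
annihilator of $\Pos(u)$ in $T_{f,u(\infty)}^\vee$. In particular
$\rho(u) = r - h^0(u^*T_f^\vee)$ attains its maximum $\rho(P)$ on a dense open
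subset of $P$. The map $u$ is relatively very free exactly when $\rho(u) = r$.

A family $P$ carries analogues of $e$ and $\tau$, namely
$$
e_P(u) = u(\infty) \in W, \qquad
\tau_P(u) = (f \circ u,\, u(0)) \in \Hom(\PP^1, X) \times W .
$$

\begin{lem}\label{lem_tangent}
The scheme $P$ and the morphism $e_P$ are smooth, and
$de_P(\ker d\tau_P) = \Pos(u)$ at every $u \in P$.
\end{lem}

\begin{proof}
The bundle $u^*T_W$ is an extension of globally generated bundles on $\PP^1$,
so it is globally generated. Thus $P$ is smooth, and the evaluation map $de_P$
is surjective on $T_uP = H^0(u^*T_W)$. The kernel of $d\tau_P$ consists of the
sections of $u^*T_f$ vanishing at $0$.
\end{proof}

We recall how to smooth a comb; compare \cite{Kol}, II.7.6. Let $\mc{S}$ be the
blowup of $\Aff^1 \times \PP^1$ at distinct points $(0,t_1), \ldots, (0,t_k)$.
Its fiber over $0 \in \Aff^1$ is a comb
$C = S \cup \Gamma_1 \cup \cdots \cup \Gamma_k$, whose teeth $\Gamma_i$ are the
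exceptional curves. We freely replace $\Aff^1$ by a connected \'etale
neighborhood of $0$.

\begin{lem}\label{lem_smooth}
\begin{enumerate}[(i)]
\item If a vector bundle on $\mc{S}$ is globally generated on each component of
$C$, then it is globally generated on the general fiber.
\item Let $g: C \to Z$ be a map to a smooth quasi-projective variety. If
$g^*T_Z$ is globally generated on each component of $C$, then $g$ extends to
$\mc{S}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mc{E}$ be a bundle on $C$ which is globally generated on each component.
The sequence
$0 \to \bigoplus \mc{E}|_{\Gamma_i}(-1) \to \mc{E} \to \mc{E}|_S \to 0$ shows
that $H^1(C, \mc{E}) = 0$ and that $H^0(C,\mc{E})$ generates $\mc{E}$ along
$S$. In (i), these sections therefore extend to a neighborhood of $C$ and
generate the bundle at a general point of a general fiber. On $\PP^1$ this
implies global generation. In (ii), the relative scheme of morphisms is smooth
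over the base at $g$, so it has an \'etale local section through $g$.
\end{proof}

\begin{lem}\label{lem_glue}
Let $u$ and $v$ be admissible maps with $u(\infty) = v(\infty)$. Their union,
glued at $\infty$, deforms to an admissible map $w$ with
$\rho(w) \geq \dim(\Pos(u) + \Pos(v))$.
\end{lem}

\begin{proof}
Let $g: C \to W$ be the union, viewed as a comb with one tooth. By
Lemma~\ref{lem_smooth} it extends to $\mc{S}$, and the restriction $w$ to a
general fiber is admissible. A section of $g^*T_f^\vee$ is the same as a
covector at the node annihilating both $\Pos(u)$ and $\Pos(v)$. By
semicontinuity,
\[
r - \rho(w) = h^0(w^*T_f^\vee) \leq h^0(g^*T_f^\vee)
= r - \dim(\Pos(u) + \Pos(v)). \qedhere
\]
\end{proof}

\section{The Divisor}\label{sec_divisor}

This section uses neither Hypothesis C nor the assumption on the Picard number.

\begin{prop}\label{prop_tangent}
Let $P$ be a family with $\rho(P) < r$. There are infinitely many horizontal
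prime divisors $H \subset W$ with the following property. For every $z$ in a
dense open subset of $H$ there is a $u \in P$ with
$$
u(\infty) = z, \qquad \rho(u) = \rho(P), \qquad \Pos(u) \subset T_zH .
$$
\end{prop}

\begin{proof}
Put $k = \rho(P)$. After replacing $P$ by a dense open subset, we may assume
that $\rho = k$ on $P$ and that $\tau_P$ is a smooth morphism onto a smooth
variety $D$. Fix $u_0 \in P$ and put $z_0 = u_0(\infty)$. As $e_P$ is dominant,
it suffices to find one such $H$ through $z_0$.

Since $k < r$, there is a hyperplane $\Lambda \subset T_{z_0}W$ which contains
$\Pos(u_0)$ but not $T_{f,z_0}$. Choose a subspace $V \subset T_{u_0}P$, of
dimension $m - 1 - k$, such that $\Lambda = de_P(V) \oplus \Pos(u_0)$. By
Lemma~\ref{lem_tangent}, $V \cap \ker d\tau_P = 0$. Choose a smooth irreducible
locally closed subvariety $D' \subset D$ through $\tau_P(u_0)$ with tangent
space $d\tau_P(V)$. Let $P'$ be the connected component through $u_0$ of the
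smooth scheme $\tau_P^{-1}(D')$.

At any $u \in P'$, the space $T_uP'$ contains $\ker d\tau_P$ with codimension
$m - 1 - k$. By Lemma~\ref{lem_tangent}, $de_P(T_uP')$ therefore contains
$\Pos(u)$ and has dimension at most $m - 1$. At $u_0$ it equals $\Lambda$.
Hence $H = \overline{e_P(P')}$ is a prime divisor through $z_0$. It is
horizontal because $df(\Lambda) = T_{f(z_0)}X$. Finally, $e_P(P')$ contains a
dense open subset of $H$, and
$\Pos(u) \subset de_P(T_uP') \subset T_{u(\infty)}H$ for all $u \in P'$.
\end{proof}

\section{The Geometric Construction}\label{sec_geometry}

We now look for deformations of $\phi$ whose positive directions leave a given
divisor. Let $M = \tau(N)$, and regard $\tau$ as a surjection $N \to M$. We
first transfer Lemma~\ref{lem_tangent} to $N$.

\begin{lem}\label{lem_open}
There is a smooth dense open subset $N^\circ \subset N$ on which $e$ and $\tau$
are smooth, and whose points have the form $(v, 0, \infty)$ with
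$v \in P_\phi$ and $de(\ker d\tau) = \Pos(v) \neq 0$.
\end{lem}

\begin{proof}
A general point of $N$ is $(v,0,\infty)$ with $v \in P_\phi$ general, and
$\Pos(v) \neq 0$ because $\deg v^*T_f > 0$. The map $v$ is unramified at $0$,
and so is $f \circ v$ if $\alpha \neq 0$. These pointed maps then have no
nontrivial automorphisms. The tangent space to $N$ is thus
$H^0(v^*T_W)/\CC\, dv(\theta)$, where $\theta = t\,\partial/\partial t$, and
likewise for $\Mbar_{0,2}(X,\alpha)$. The differential $de$ is evaluation at
$\infty$, so it is surjective.

The class of a section $s$ lies in $\ker d\tau$ exactly when $s(0) = 0$ and
$df(s) \in \CC\, df(dv(\theta))$. (If $\alpha = 0$ the second condition follows
from the first, as $v^*f^*T_X$ is trivial.) Subtracting a multiple of
$dv(\theta)$, we see that these are the classes of the sections of $v^*T_f$
vanishing at $0$. Their values at $\infty$ form $\Pos(v)$. The assertion about
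$\tau$ is generic smoothness.
\end{proof}

\begin{prop}\label{prop_transverse}
Assume Hypothesis C. All but finitely many horizontal prime divisors
$H \subset W$ have the following property. For every $z$ in a dense subset of
$H$ there is a $v \in P_\phi$ with
$$
v(\infty) = z, \qquad \Pos(v) \not\subset T_zH .
$$
\end{prop}

\begin{proof}
Let $H$ be any horizontal prime divisor which is not the image under $e$ of an
irreducible component of $N \setminus N^\circ$.

Take $\xi \in N$ general. As $f \circ e$ is constant on the fibers of $\tau$,
the complete variety $e(N_\xi)$ lies in a general fiber of $f$. It has positive
dimension by Lemma~\ref{lem_open}. On that fiber $H$ cuts out a nonzero
effective divisor, which is ample since the Picard number is $1$. So $N_\xi$
meets $e^{-1}(H)$. Consequently some irreducible component $E$ of $e^{-1}(H)$
meets $N_\xi$ for a dense set of such $\xi$. Then $\tau(E) = M$, and $E$
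contains a point $\eta$ at which \eqref{eq_C} holds.

Since $H$ is Cartier, $\dim E = \dim N - 1$. By \eqref{eq_C},
$$
\dim e(E) \geq \dim E - (\dim N - m) = m - 1,
$$
so $e(E) = H$. By the choice of $H$, the divisor $E$ is not a component of
$N \setminus N^\circ$, and so it meets $N^\circ$.

Let $\zeta = (v,0,\infty)$ be a general point of $E$. Then $z = v(\infty)$ is a
general, hence smooth, point of $H$. Generic smoothness of $E \to M$ gives
$T_\zeta N = T_\zeta E + \ker d\tau$. Applying the surjection $de$, we get
$$
T_zW = de(T_\zeta E) + \Pos(v) \subset T_zH + \Pos(v).
$$
Thus $\Pos(v) \not\subset T_zH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Start with $P_1 = P_\phi$, so that $\rho(P_1) \geq 1$. Suppose that a family
$P_j$ of class $j\beta$ has been constructed and that $\rho(P_j) < r$. Some
divisor $H$ has both the property of Proposition~\ref{prop_tangent}, for $P_j$,
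and the property of Proposition~\ref{prop_transverse}. So there are $z \in H$,
$u \in P_j$ and $v \in P_\phi$ with $u(\infty) = v(\infty) = z$ and
$$
\rho(u) = \rho(P_j), \qquad \Pos(u) \subset T_zH, \qquad
\Pos(v) \not\subset T_zH .
$$
By Lemma~\ref{lem_glue}, the union of $u$ and $v$ deforms into a family
$P_{j+1}$ of class $(j+1)\beta$ with $\rho(P_{j+1}) > \rho(P_j)$. Hence
$\rho(P_j) = r$ for some $j \leq r$, and we take for $\psi$ a general member of
$P_j$.
\end{proof}

\section{The Role of Hypothesis C}\label{sec_C}

Without Hypothesis C we attach curves contracted by $f$ instead of deformations
of $\phi$. They are supplied by Mori's bend-and-break \cite{Mori}.

\begin{proof}[Proof of Theorem~\ref{thm_noC}]
Let $u \in P_\phi$ be very general. By Lemma~\ref{lem_tangent} and generic
smoothness, $e_P$ is nonconstant on some curve in the fiber of $\tau_P$ through
$u$. This gives a smooth projective curve $B$ and a rational map
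$\Psi: B \times \PP^1 \dashrightarrow W$ such that $f(\Psi(b,t)) = f(u(t))$ and
$\Psi(b,0) = u(0)$, while $\Psi(b,\infty)$ varies with $b$. If $\Psi$ were
regular along $B \times \{0\}$, the pullback of an ample class would have
degree $0$ on $B \times \{t\}$ for $t$ near $0$, and $\Psi$ would be
independent of $b$. So $\Psi$ is undefined at some point $(b,0)$. Resolve
$\Psi$ by blowing up points. The tree of exceptional curves over $(b,0)$ is not
contracted, it maps into a fiber of $f$, and its image contains $u(0)$.

We obtain a nonconstant map $\gamma$ from $\PP^1$ to a smooth fiber of $f$,
passing through the very general point $u(0)$ of $W$. Then $\gamma^*T_W$ is
globally generated, so its surjection onto the trivial bundle $\gamma^*f^*T_X$
splits. Hence $\gamma$ is admissible. Let $Q$ be its family. Every member of
$Q$ is contracted by $f$, and the universal map $Q \times \PP^1 \to W$ is
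smooth.

Let $H$ be any horizontal prime divisor and $H^\circ \subset H$ any smooth
dense open subset. A general $v \in Q$ lies in a general fiber of $f$, so it
meets $H$. It misses $H \setminus H^\circ$, whose preimage in $Q \times \PP^1$
has codimension at least $2$. It is transverse to $H^\circ$ by generic
smoothness. Reparametrize so that $z = v(\infty) \in H^\circ$. The map
$dv: \OO(2) \to v^*T_f$ lands in the summands of positive degree, so
$\Pos(v) \not\subset T_zH$.

Thus the conclusion of Proposition~\ref{prop_transverse} holds with $Q$ in
place of $P_\phi$. Now run the induction in the proof of
Theorem~\ref{thm_main}, starting from $P_\phi$ and taking each $v$ from $Q$.
The class of the image in $X$ remains $\alpha$.
\end{proof}

\begin{exm}
The second assertion of Theorem~\ref{thm_main} fails without Hypothesis C. Let
$W$ be the bundle of one dimensional subspaces of
$\OO(1) \oplus \OO^{\oplus 2}$ over $X = \PP^1$, and let $\phi$ be the section
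given by a trivial summand. Then $\phi^*T_f = \OO(1) \oplus \OO$, and we are in
Setup~\ref{setup}. A map $\psi$ of class $j\beta$ consists of a degree $j$ map
to $X$ and a subbundle $\OO \subset \OO(j) \oplus \OO^{\oplus 2}$, and
$\psi^*T_f$ is isomorphic to the quotient. The projection of this subbundle to
$\OO^{\oplus 2}$ is given by a constant vector, so it is killed by some
surjection $\OO^{\oplus 2} \to \OO$. Hence $\psi^*T_f$ has a trivial quotient
and is not ample.
\end{exm}

\section{Application: Complete Intersections}\label{sec_ci}

\subsection{Lines and Conics}

Let $X \subset \PP^n$ be as in Theorem~\ref{thm_ci}, and put
$r = n - 1 - \sum d_i \geq 1$. The normal bundle $N_l$ of a line $l \subset X$
has degree $r$ and embeds in $\OO(1)^{\oplus (n-1)}$. If $l$ is free, $N_l$ is
therefore the sum of $\OO(1)^{\oplus r}$ and a trivial bundle.

From now on $W$ is the space of pairs $(l,x)$ with $l$ a \textit{free} line and
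$x \in l$, and $f(l,x) = x$. Thus $W$ is a $\PP^1$-bundle over a smooth open
subset of the Fano scheme. It need not be projective. The map $f$ is smooth,
and the fiber of $T_f$ at $(l,x)$ is the $r$-dimensional space
\begin{equation}\label{eq_Tf}
\ker\big(H^0(l, N_l) \to N_l|_x\big).
\end{equation}

Fix a very general $x \in X$ and put $Y = f^{-1}(x)$. All lines through $x$ are
free, so $Y$ is the whole scheme of lines through $x$. It is cut out in
$\PP^{n-1}$ by the homogeneous parts at $x$ of the equations of $X$. These have
degrees $1, \ldots, d_i$ for $i = 1, \ldots, c$. So $Y$ is a smooth complete
intersection of dimension $r$, and in particular it is connected. The following
count of conics is of a standard kind; compare \cite{BH}.

\begin{lem}\label{lem_conics}
There are a point $y \in Y$ and maps $\gamma_1, \ldots, \gamma_r: \PP^1 \to Y$
of degree $2$, with $\gamma_i(0) = y$ and $\gamma_i^*T_Y$ ample, whose
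derivatives $\gamma_i'(0)$ form a basis of $T_yY$.
\end{lem}

\begin{proof}
Let $([a],[b]) \in Y \times Y$ be very general. For each of the above equations
$G$ of $Y$, say of degree $k$, and for $(w,\lambda) \in \CC^n \times \CC$, write
$$
G(\lambda t^{-1}a + w + \lambda t b)
= \sum_{|i| < k} \lambda^{|i|}\, G_i(w,\lambda)\, t^i .
$$
The terms with $i = \pm k$ are absent because $G(a) = G(b) = 0$, and $G_i$ is a
form of degree $k - |i| > 0$. Since $\sum_{k=1}^{d}(2k-1) = d^2$, we get in all
$\sum d_i^2 \leq n$ forms in $n+1$ variables. They have a common zero
$(w,\lambda) \neq 0$.

If $\lambda \neq 0$, then $t \mapsto [\lambda a + tw + \lambda t^2 b]$ is a map
of degree $1$ or $2$ to $Y$ joining $[a]$ and $[b]$. If $\lambda = 0$, then
$G(w + sb) = \sum_{i \geq 0} G_i(w,0)s^i$ vanishes identically, and so does
$G(w + sa)$. In this case $[a]$ and $[b]$ are joined in $Y$ by a line, or by
two lines meeting at $[w]$. Each of these lines contains $[a]$ or $[b]$, so it
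is free in $Y$. A line has a double cover, and a union of two free lines can be
smoothed by Lemma~\ref{lem_smooth}. Hence the evaluation
$\gamma \mapsto (\gamma(0), \gamma(\infty))$ on maps of degree $2$ has dense
image in $Y \times Y$.

By generic smoothness its differential is surjective at some $\gamma$, which
means that $\gamma^*T_Y$ is ample. Put $y = \gamma(0)$. As
$H^1(\gamma^*T_Y(-2)) = 0$, the deformations of $\gamma$ sending $0$ to $y$ are
unobstructed, and taking the derivative at $0$ is a submersion from them to
$T_yY$. So $r$ general such deformations will do.
\end{proof}

\subsection{Existence of 2-Twisting Surfaces}

Let $\pi: \Sigma = \PP^1 \times \PP^1 \to \PP^1$ be the first projection, $F$ a
fiber, and $\sigma$ a section of square zero. Following \cite{dJS} and
\cite{DeL}, Definition 5.1, a map $h: \Sigma \to X$ is \textit{$2$-twisting} if
$h^*T_X$ is globally generated, $(\pi,h): \Sigma \to \PP^1 \times X$ is finite,
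and the normal sheaf $\mc{N}$ of $(\pi,h)$ satisfies
$H^1(\Sigma, \mc{N}(-\sigma - 2F)) = 0$.

The comb in the next proof has a version with one tooth, which occurs as a
degenerate quadric in DeLand's verification of Hypothesis C. Attaching teeth in
independent directions is an idea from \cite{GHS}. We write $\mc{U}$ for the
tautological bundle of rank $2$ on $W$. It contains $f^*\OO(-1)$ as a
subbundle.

\begin{prop}\label{prop_comb}
There is a map $\psi: \PP^1 \to W$ such that $\psi^*T_f$ is ample,
$\psi^*f^*T_X$ is globally generated, $\deg \psi^*f^*\OO(-1) = -r$ and
$\deg \psi^*\mc{U} = -2r$.
\end{prop}

\begin{proof}
Let $y = (l,x)$ and the $\gamma_i$ be as in Lemma~\ref{lem_conics}. Embed $l$
in $W$ by $x' \mapsto (l,x')$. By \eqref{eq_Tf},
$T_f|_l \cong \OO(-1)^{\oplus r}$. Choose a map $g: S = \PP^1 \to l$ of degree
$r$ such that $g^{-1}(x)$ consists of distinct points $t_1, \ldots, t_r$. Map
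the comb $C = S \cup \Gamma_1 \cup \cdots \cup \Gamma_r$ to $W$ by $g$ on $S$
and by $\gamma_i$ on $\Gamma_i$, where $0 \in \Gamma_i$ is attached to $t_i$.

The bundle $T_W$ is globally generated on $l$, which is a fiber of a
$\PP^1$-bundle. Its pullback to $\Gamma_i$ is an extension of a trivial bundle
by an ample one. By Lemma~\ref{lem_smooth}, the map extends to
$\Phi: \mc{S} \to W$. Let $\psi$ be its restriction to a general fiber. By the
same lemma $\psi^*f^*T_X$ is globally generated. The bundles $f^*\OO(-1)$ and
$\mc{U}$ have degrees $-r$ and $0$ on $S$, and degrees $0$ and $-2$ on each
tooth. This gives the stated degrees.

Now consider
$$
\mc{E} = \Phi^*T_f \otimes \OO_{\mc{S}}(\Gamma_1 + \cdots + \Gamma_r),
$$
which restricts to $\psi^*T_f$ on the general fiber. The bundle
$\mc{E}|_S = g^*(T_f|_l \otimes \OO_l(x))$ is trivial, with fiber identified
with $T_yY$ up to a scalar. The bundle
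$\mc{E}|_{\Gamma_i} = \gamma_i^*T_Y(-1)$ is globally generated. So $\psi^*T_f$
is globally generated, by Lemma~\ref{lem_smooth}.

Let $\omega: \mc{E}|_C \to \OO_C$ be a homomorphism. On $\Gamma_i$ its
composition with $d\gamma_i: T_{\Gamma_i}(-1) \to \mc{E}|_{\Gamma_i}$ is a map
$\OO(1) \to \OO$, hence zero. So the constant covector $\omega|_S$ kills every
$\gamma_i'(0)$, and $\omega|_S = 0$. Then $\omega|_{\Gamma_i}$ is a map from a
globally generated bundle to $\OO$ which vanishes at a point, so it is zero as
well. By semicontinuity $H^0(\psi^*T_f^\vee) = 0$. Thus $\psi^*T_f$ has no
trivial summand, and it is ample.
\end{proof}

The passage from $\psi$ to a surface is standard; compare \cite{DeL}, Section
5, and \cite{Zhu}, Section 2.3.

\begin{proof}[Proof of Theorem~\ref{thm_ci}]
Let $\pi: \Sigma = \PP(\psi^*\mc{U}) \to \PP^1$ be the family of lines given by
$\psi$, with its map $h: \Sigma \to X$ and its section of marked points
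$\sigma$. The bundle $\psi^*\mc{U}$ is an extension of $\OO(-r)$ by $\OO(-r)$,
so it splits. Hence $\Sigma \cong \PP^1 \times \PP^1$, and $\sigma$ has square
zero and degree $r$. The map $(\pi,h)$ is a closed embedding, and there is an
exact sequence
$$
0 \to \OO_\Sigma(2\sigma) \to h^*T_X \to \mc{N} \to 0 .
$$
On each fiber of $\pi$ the sheaf $\mc{N}$ is the normal bundle of a free line.
Therefore $R^1\pi_*\mc{N}(-\sigma) = 0$, and
$\pi_*\mc{N}(-\sigma) = \psi^*T_f$ by \eqref{eq_Tf}. It follows that
$$
H^1(\Sigma, \mc{N}(-\sigma - kF)) = H^1(\PP^1, \psi^*T_f(-k)) = 0
\qquad \text{for } k = 1, 2 .
$$
The case $k = 2$ is the required vanishing. The case $k = 1$, together with
$H^1(\OO_\Sigma(\sigma - F)) = 0$, gives $H^1(h^*T_X(-\sigma - F)) = 0$. As
$h^*T_X|_\sigma = \psi^*f^*T_X$ is globally generated, we deduce that
$H^1(h^*T_X(-F)) = 0$. So every section of $h^*T_X$ on a fiber of $\pi$ extends
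to $\Sigma$. The fibers are free lines, so $h^*T_X$ is globally generated.
\end{proof}

\end{document}
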